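# A short proof of the ring characterisation of relative accessibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** MacManus proved that a connected, locally finite, quasi-transitive graph is accessible relative to a thin invariant peripheral system if and only if its ring of elliptic cuts is a finitely generated module. We give a short, self-contained proof, which also shows that thinness is unnecessary. The main point is that, in any invariant ring of cuts, the cuts of size at most $k$ span a finitely generated module.

## 1. Introduction

Throughout, $\Gamma$ is a connected, locally finite graph with vertex set $V$, and $G$ is a group acting on $\Gamma$ with finitely many orbits of vertices. Nothing is assumed about stabilisers.

For $b\subseteq V$, put $b^*=V\setminus b$, and let $\delta b$ be the set of edges between $b$ and $b^*$. If $\delta b$ is finite, then $b$ is a *cut*, of *size* $|\delta b|$. The cuts form a Boolean ring $\mathscr B$ under symmetric difference and intersection, and $\mathscr B$ is a $G$-module. Subrings always contain $1=V$, and "span" means additive span. A set of cuts is *nested* if, for any two members $a,b$, one of the four *corners* $a\cap b$, $a\cap b^*$, $a^*\cap b$, $a^*\cap b^*$ is empty.

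The following definitions are from [M]. A *peripheral system* is a family $\mathcal H$ of subsets of $V$. It is *thin* if each vertex lies in only finitely many members. A cut $b$ is *elliptic* if, for each $H\in\mathcal H$, one of $b\cap H$ and $b^*\cap H$ is finite. The set of elliptic cuts is denoted by $\mathscr B_{\mathcal H}$. The graph is *accessible relative to $\mathcal H$* if there is a $k$ such that any two ends separated by an elliptic cut are separated by an elliptic cut of size at most $k$.

**Theorem 1.** *Let $\mathcal H$ be any $G$-invariant peripheral system. The following are equivalent.*

1. *$\Gamma$ is accessible relative to $\mathcal H$.*
2. *$\mathscr B_{\mathcal H}$ is a finitely generated $G$-module.*

*When these hold, $\mathscr B_{\mathcal H}$ is spanned by a nested $G$-invariant set with finitely many orbits.*

### Previous results

The case $\mathcal H=\varnothing$ is due to Thomassen and Woess [TW], building on Dicks and Dunwoody [DD]. Hamann and Miraftab [HM] proved an analogue of that case for vertex separations.

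For thin $\mathcal H$, Theorem 1 is due to MacManus [M, Theorem A], and his is the only proof I know of. It first replaces $\mathcal H$ by a tame, minimised and separable system. It then cones off the peripherals with infinite limit sets, controls the sizes of cuts in the cone-off by an isoperimetric argument, and applies the Dicks–Dunwoody theorem. Peripherals with two limit points need a separate argument using the dynamics of loxodromic elements.

### What is new

We remove the thinness hypothesis. For example, $\mathcal H$ may now consist of the left cosets of an infinite family of subgroups in a Cayley graph. Our proof uses none of the constructions just listed, and it never examines an individual peripheral. The equivalence follows in a few lines from a statement about arbitrary invariant subrings.

**Theorem 2.** *Let $R$ be a $G$-invariant subring of $\mathscr B$, and let $k\ge0$. The span $R_k$ of $\{b\in R:|\delta b|\le k\}$ is a subring, and it is a finitely generated $G$-module.*

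For $R=\mathscr B$ this is classical [DD, TW]. There one can decompose a cut into cuts with both sides connected, and such cuts of bounded size form finitely many orbits. For general $R$, the pieces need not belong to $R$.

The remedy is visible when $\Gamma$ is the line $\mathbb Z$ and $R$ consists of the finite and cofinite sets. The intervals $[0,n]$ have size $2$ and lie in infinitely many orbits. We cannot split off the half-line $c=[0,\infty)$, because $c\notin R$. But if $t$ is the unit shift, then $c+tc\in R$, and adding $c+tc$ slides one boundary edge of the interval towards the other. We show that in general one can always either split off a piece or slide it.

The only background we use is the end compactification. Section 2 contains three elementary lemmas, and Sections 3 and 4 prove Theorem 2 and the equivalence in Theorem 1. Nestedness plays no part in these proofs. The last sentence of Theorem 1 follows from a theorem of Bowditch and Dunwoody, which we reprove in Section 5.

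## 2. Three lemmas

Fix a vertex $o$, and let $d$ be the path metric. Distances between edges are measured between midpoints, so they are integers. There are only finitely many $G$-orbits of edge sets of diameter at most a given number. Also $\delta(a+b)=\delta a+\delta b$, and $\delta b$ determines $b$ up to complementation.

Let $\overline V$ be the compact metrisable space consisting of the vertices and the ends of $\Gamma$ (see [W, §21]). Taking closures identifies the cuts with the clopen subsets of $\overline V$, and these form a base of the topology. We also regard a cut as a continuous function $\overline V\to\mathbb Z/2$. It *separates* two points if it takes different values on them, and it *splits* a set if it is not constant on that set.

Given a subring $R$, call two points of $\overline V$ *equivalent* if no member of $R$ separates them. The equivalence classes, or *$R$-classes*, are closed. If $R$ is invariant, then $G$ permutes them. The first lemma is the standard Boolean form of the Stone–Weierstrass theorem, also used in [M].

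**Lemma 3.** *A cut belongs to $R$ if and only if it splits no $R$-class.*

*Proof.* Members of $R$ split no class, by definition. Suppose that $b$ splits no class. For points $x\in b$ and $y\notin b$ of $\overline V$, choose $a_{xy}\in R$ containing $x$ but not $y$. Since $b^*$ is compact, for each $x$ some finite intersection $a_x$ of the sets $a_{xy}$ satisfies $x\in a_x\subseteq b$. Since $b$ is compact, it is a finite union of sets $a_x$. ∎

Suppose that vertices $x_n$ converge to an end $\omega$, and that $y_n$ is joined to $x_n$ by a path whose distance from $o$ tends to infinity. Then $y_n\to\omega$, because these paths eventually miss the coboundary of any given cut. In particular, if $g_n\in G$ and $g_no\to\omega$, then $g_nv\to\omega$ for every vertex $v$. In this case we write $g_n\to\omega$.

**Lemma 4.** *Let $g_n\to\omega$, let $c$ be a cut, and let $K\subseteq\overline V$ be closed with $\omega\notin K$. Then $g_nc$ is constant on $K$ for all large $n$.*

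*Proof.* Choose a cut $u\supseteq K$ with $\omega\notin u$. The subgraph induced on $u$ has finitely many components, so after adding finitely many vertices we may assume it is connected. For large $n$, no edge of $g_n\delta c$ has an endpoint in $u$. Then $g_nc$ is constant on $u$. ∎

The last lemma breaks a sequence of cuts into rigid *clusters* that drift apart. A similar extraction appears in the proof of Bergman's well-ordering theorem ([Be]; see [D, Theorem 5.2]).

**Lemma 5.** *Let $(b_n)$ be a sequence of cuts of bounded size. After passing to a subsequence, there are nonconstant cuts $c_1,\dots,c_r$ and elements $g_{i,n}\in G$ such that*
$$
\delta b_n=\bigsqcup_{i=1}^r g_{i,n}\,\delta c_i,
\qquad
d(g_{i,n}o,\,g_{j,n}o)\to\infty\quad(i\ne j).
$$
*In particular, $b_n=\sum_i g_{i,n}c_i$ up to an additive constant.*

*Proof.* Number the edges of each $\delta b_n$. Pass to a subsequence on which $|\delta b_n|$ is constant and, for all $p,q$, the distance between the $p$th and $q$th edges either stays bounded or tends to infinity. This partitions $\delta b_n$ into $r$ nonempty clusters of bounded diameter whose mutual distances tend to infinity. On a further subsequence, the $i$th cluster is $g_{i,n}C_i$ for a fixed edge set $C_i$.

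Any given cycle meets the coboundary $g_{i,n}^{-1}\delta b_n$ in an even number of edges, and for large $n$ these edges all lie in $C_i$. So $C_i$ meets every cycle in an even number of edges. Hence $C_i=\delta c_i$ for some cut $c_i$. ∎

## 3. Proof of Theorem 2

Let $S=\{b\in R:|\delta b|\le k\}$. For $a,b\in S$, checking one edge at a time gives the usual submodular inequality
$$
|\delta(a\cap b)|+|\delta(a\cup b)|\le|\delta a|+|\delta b|\le 2k.
$$
So $a\cap b$ or $a\cup b$ lies in $S$. Since $a\cap b=a+b+(a\cup b)$, in both cases $a\cap b\in R_k$. Thus $R_k$ is an invariant subring, and we may assume that $R=R_k$.

Define the *spread* of a cut to be the nonnegative integer
$$
\sigma(b)=\sum_{e,f\in\delta b}d(e,f).
$$
The cuts of spread at most $n$ form finitely many orbits. Hence the span $M_n$ of $\{b\in R:\sigma(b)\le n\}$ is a finitely generated submodule of $R$. It suffices to show that some $M_n$ contains $S$.

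Suppose not. For each $n$, choose $b_n\in S\setminus M_n$ of least possible spread. We are free to translate each $b_n$ and to pass to subsequences, keeping the original indices. We shall find a single $a\in R$ such that
$$
b_n+a\in S\quad\text{and}\quad\sigma(b_n+a)<\sigma(b_n)\qquad\text{for all large }n.\tag{$*$}
$$
Then $b_n+a\in M_n$ by minimality, while $a\in M_n$ once $n\ge\sigma(a)$. This gives the contradiction $b_n\in M_n$.

**Step 1: the classes split by a cluster.** Apply Lemma 5. Since $\sigma(b_n)>n$, we have $r\ge2$. By compactness we may assume that, for all $i\ne j$, the sequence $g_{i,n}^{-1}g_{j,n}$ converges to an end $\omega_{ij}$. We claim:

> $(\dagger)$ If $c_i$ separates two equivalent points, then one of them is $\omega_{ij}$ for some $j\neq i$.

Otherwise, by Lemma 4, for large $n$ none of the cuts $g_{i,n}^{-1}g_{j,n}c_j$ with $j\ne i$ separates the two points. They are then separated by $g_{i,n}^{-1}b_n\in R$, which is impossible.

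**Step 2: an outermost cluster.** Write $x_i=g_{i,n}o$. After passing to a subsequence and relabelling, we may assume that $d(x_r,x_1)\ge d(x_r,x_j)$ for all $j$. After translating $b_n$, we may assume that $g_{1,n}=1$, so that $x_1=o$. If $j\ne1$ and $y$ lies on a geodesic from $x_r$ to $x_j$, then
$$
d(o,y)\ \ge\ d(x_r,o)-d(x_r,y)\ \ge\ d(x_r,x_j)-d(x_r,y)\ =\ d(y,x_j).
$$
Hence $d(o,y)\ge\frac12d(o,x_j)\to\infty$. So the ends $\omega_{1j}$ all equal a single end $\omega$. That is, $g_{j,n}\to\omega$ for every $j\ne1$.

Put $c=c_1$ and write $\delta b_n=\delta c\sqcup P_n$. Both parts are nonempty, and the endpoints of the edges of $P_n$ converge to $\omega$.

If $c\in R$, then $a=c$ satisfies $(*)$, because $\delta(b_n+c)=P_n$. So assume that $c\notin R$.

**Step 3: an element that slides $c$ towards $\omega$.** By Lemma 3 and $(\dagger)$, the cut $c$ splits exactly one class, namely the class $X$ of $\omega$, and it separates $\omega$ from every other point of $X$. In particular, $X\setminus\{\omega\}$ is nonempty and closed.

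The cut $b_n$ does not split $X$, so some other summand $g_{j,n}c_j$, with $j\ne1$, does. Then $c_j$ splits the class $g_{j,n}^{-1}X$. By $(\dagger)$, this is the class of some $\omega_{jl}$. Pass to a subsequence on which $j$ and $l$ are constant, so that $g_{j,n}^{-1}X$ does not depend on $n$. Fix an index $n_0$ in this subsequence and put $t_m=g_{j,m}\,g_{j,n_0}^{-1}$. Then
$$
t_mX=X\qquad\text{and}\qquad t_m\to\omega.
$$

Let $K$ consist of $X\setminus\{\omega\}$ and the endpoints of the edges of $\delta c$. By Lemma 4, we can fix $t=t_m$ with $m$ so large that $tc$ is constant on $K$ and
$$
d(\delta c,\,t\,\delta c)>\operatorname{diam}(\delta c).\tag{1}
$$
The cut $tc$ splits the class $tX=X$ and no other. It must therefore separate $\omega$ from every point of $K$. So $c$ and $tc$ divide $X$ into the same two parts, and $a=c+tc$ splits no class. By Lemma 3, $a\in R$.

**Step 4: sliding reduces the spread.** For large $n$, the endpoints of $P_n$ lie on the same side of $tc$ as $\omega$, while the endpoints of $\delta c$ lie on the other side. In particular,
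$$
\delta(b_n+a)=t\,\delta c\sqcup P_n,
$$
so $b_n+a\in S$.

Let $e\in\delta c$ and $f\in P_n$. A geodesic from $e$ to $f$ must traverse some edge $e'\in t\,\delta c$. By (1),
$$
d(te,f)\le d(te,e')+d(e',f)<d(e,e')+d(e',f)=d(e,f).
$$
Thus replacing $\delta c$ by $t\,\delta c$ shortens every distance between the two parts of the coboundary, and it preserves the distances within each part. Hence $\sigma(b_n+a)<\sigma(b_n)$. This proves $(*)$ and the theorem. ∎

## 4. Proof of the equivalence in Theorem 1

Put $R=\mathscr B_{\mathcal H}$. For each $H\in\mathcal H$, the map $b\mapsto b\cap H$ is a ring homomorphism, and the finite and cofinite subsets of $H$ form a ring. So $R$ is a subring of $\mathscr B$. It is $G$-invariant, and it contains every finite set of vertices.

**(1) ⇒ (2).** Take $k$ as in the definition of relative accessibility, and at least the maximum degree of $\Gamma$. Two ends separated by a member of $R$ are separated by a member of $R_k$. A vertex $v$ is separated from every other point of $\overline V$ by $\{v\}\in R_k$. So no member of $R$ splits an $R_k$-class, and Lemma 3 gives $R=R_k$. This module is finitely generated by Theorem 2.

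**(2) ⇒ (1).** Let $k$ bound the sizes of the cuts in a finite generating set. Every elliptic cut is a sum of elliptic cuts of size at most $k$. If a sum separates two ends, then so does one of its terms. ∎

## 5. Nested generators

The following result is due to Bowditch and Dunwoody [Bo, §8], building on Bergman [Be]; see also [D, §5]. We give a version of their argument, which is short once Lemma 5 is available.

**Proposition 6.** *Every $G$-invariant subring $R$ of $\mathscr B$ is spanned by a nested $G$-invariant set closed under complementation.*

*Proof.* For $m\ge1$, let $\beta_m(b)$ be the number of unordered pairs of vertices at distance at most $m$ that $b$ separates. This is finite, and $\beta_1(b)=|\delta b|$. Order the sequences $\beta(b)=(\beta_1(b),\beta_2(b),\dots)$ lexicographically. Note that $\beta(gb)=\beta(b)=\beta(b^*)$.

*The values of $\beta$ are well ordered.* Suppose that $\beta(b_1)>\beta(b_2)>\cdots$. The sizes are bounded, so we may pass to a subsequence as in Lemma 5 and renumber it. Put $\gamma=\sum_i\beta(c_i)$.

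A pair separated by $b_n$ is separated by some $g_{i,n}c_i$, so $\beta_m(b_n)\le\gamma_m$ for all $m$ and $n$. For fixed $m$ and large $n$, no path of length at most $m$ meets two clusters, so equality holds. Now $\beta(b_2)<\beta(b_1)\le\gamma$, and the inequality $\beta(b_2)<\gamma$ is decided by finitely many coordinates. Hence $\beta(b_2)<\beta(b_n)$ for large $n$, a contradiction.

Call $b\in R$ *irreducible* if it is not the sum of two members of $R$ that both have smaller $\beta$. By well-ordering, the irreducible cuts span $R$. They form a $G$-invariant set closed under complementation.

*The irreducible cuts are nested.* Suppose that $a$ and $b$ are irreducible and all four corners are nonempty. After taking complements, we may assume that $a\cap b$ has the least $\beta$ of the four. Since $a=(a\cap b)+(a\cap b^*)$ is irreducible, $\beta(a\cap b^*)\ge\beta(a)$. Likewise $\beta(a^*\cap b)\ge\beta(b)$.

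On the other hand, counting pairs gives
$$
\beta_m(a)+\beta_m(b)=\beta_m(a\cap b^*)+\beta_m(a^*\cap b)+2N_m,
$$
where $N_m$ counts the pairs at distance at most $m$ with one vertex in $a\cap b$ and the other in $a^*\cap b^*$. We have $N_m\ge0$ for all $m$, and $N_m>0$ for large $m$. So $\beta(a)+\beta(b)>\beta(a\cap b^*)+\beta(a^*\cap b)$, a contradiction. ∎

Finally, suppose that $\mathscr B_{\mathcal H}$ is finitely generated. Write each member of a finite generating set as a sum of cuts from the nested set given by Proposition 6. The orbits of these finitely many cuts and of their complements form a nested $G$-invariant set that spans $\mathscr B_{\mathcal H}$. This completes the proof of Theorem 1. ∎
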